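\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\mult}[3]{\operatorname{m}_{#1}(#2\leadsto #3)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nklt}{Nklt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
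\newtheorem{question}[theorem]{Question}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Frobenius summands detect log terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An F-contributor is a module that splits off iterated Frobenius pushforwards at the largest possible rate. We determine, in every dimension, which $\QQ$-Gorenstein singularities have a full-dimensional F-contributor after reduction to large characteristic: they are exactly the klt singularities. In particular, a $\QQ$-Gorenstein singularity whose reductions have finite F-representation type for a dense set of primes is klt.

This follows from a sharp bound on all Frobenius summands at once. If the singularity lies on a log canonical center, or on a component of the non-log-canonical locus, of dimension $s$, then a module of rank $r>0$ occurs at most $rp^{es}$ times in $F^e_*R$. The proof shows that the endomorphisms of $F^e_*R$ extend as logarithmic differential operators to a suitable birational model, and counts them there.
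\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The direct summands of the Frobenius pushforwards $F^e_*R$ carry much of the singularity theory of a ring $R$ of characteristic $p>0$. The free summands are well understood from the geometric side. Their number has the largest possible order of growth exactly when $R$ is strongly F-regular \cite{AL}, and a $\QQ$-Gorenstein singularity in characteristic zero has strongly F-regular reductions exactly when it is klt \cite{HW,Hara,MeS}. This article concerns the geometric meaning of the other summands.

Let $R$ be a complete local domain of dimension $d$ and characteristic $p$, with perfect residue field. For finitely generated modules $M$ and $N\neq0$, let $\mult eMN$ be the largest $m$ such that $N^{\oplus m}$ is a direct summand of $F^e_*M$. The following notion goes back to Yao \cite{Yao}. We use it only for modules of positive rank.

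\begin{definition}
We say that $R$ \emph{has an F-contributor} if there are finitely generated modules $M$ and $N$, with $\rank N>0$, such that
\[
\limsup_{e\to\infty}p^{-ed}\mult eMN>0.
\]
\end{definition}

Mukhopadhyay and Smirnov \cite{MS} recently developed a theory of F-contributors by means of Markov chains. Such a theory raises a prior question: \emph{which rings have an F-contributor?} The standard examples are the module-finite subrings of strongly F-regular rings and the rings of finite F-representation type (FFRT), that is, those for which only finitely many indecomposable modules occur in the $F^e_*R$ \cite{SVdB}. These rings can be far from F-regular. For instance, every normal hypersurface $z^p=g(x,y)$ has FFRT \cite{Shi}.

The known negative results concern graded rings. Cones over curves of positive genus do not have FFRT \cite{SVdB}. Hara and Ohkawa \cite{HO} proved that a two-dimensional normal graded ring which is not log terminal can have FFRT only if $p$ divides a weight of its orbifold curve. Mallory \cite{Mal} excluded FFRT for cones over abelian varieties, most Calabi--Yau varieties, and complete intersections of general type. These results suggest that, outside the F-regular case, F-contributors are an accident of small characteristic. We prove this for $\QQ$-Gorenstein singularities of any dimension, graded or not.

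Below, $X$ is a normal variety of dimension $d$ over an algebraically closed field of characteristic zero, and $X_p$ is a general reduction of $X$ to $\overline{\mathbb F}_p$ (see Section~\ref{sec:construction}). If $X$ is defined over a number field, ``general'' excludes finitely many primes. We write $\Nklt(X)$ for the non-klt locus.

\begin{theoremx}\label{thm:A}
Let $X$ be $\QQ$-Gorenstein. For a general reduction $X_p$ and every closed point $x\in X_p$, the following conditions on $R=\widehat\cO_{X_p,x}$ are equivalent:
\begin{enumerate}
\item $R$ has an F-contributor;
\item $R$ has a module-finite extension which is a strongly F-regular local ring;
\item $R$ is strongly F-regular;
\item $x$ does not lie on the reduction of $\Nklt(X)$.
\end{enumerate}
In particular, if $R$ has FFRT, then it is strongly F-regular. If all complete local rings of $X_p$ have FFRT for a Zariski dense set of reductions, then $X$ is klt.
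\end{theoremx}

The new implication is (1)$\Rightarrow$(4). It comes from a much stronger estimate. By a \emph{log canonical center} we mean the center of a divisor of discrepancy $-1$, at whose generic point $X$ is log canonical.

\begin{theoremx}\label{thm:B}
Let $X$ be $\QQ$-Gorenstein. Let $Z\subset X$ be a log canonical center or an irreducible component of the non-log-canonical locus, and put $s=\dim Z$. For a general reduction and every closed point $x\in Z_p$, the ring $R=\widehat\cO_{X_p,x}$ has the following properties.
\begin{enumerate}
\item For every $e$ and every finitely generated module $N$ of positive rank,
\[
\mult eRN\le\rank(N)\,p^{es}.
\]
\item For every finitely generated module $M$ there is a constant $C_M$ such that, for all $e$ and $N$ as above,
\[
\mult eMN\le C_M\rank(N)^{d-s}p^{es}.
\]
\end{enumerate}
\end{theoremx}

We point out three features of Theorem~\ref{thm:B}.
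\begin{enumerate}
\item[(i)] The set of excluded primes does not depend on $e$, $M$ or $N$. This matters, because the summands $N$ need not come from characteristic zero.
\item[(ii)] The bound in (1) is attained (Example~\ref{ex:sharp}). For $N=R$, its exponent is the one predicted by the splitting dimension \cite{AE} and by centers of F-purity \cite{Sch}.
\item[(iii)] At an isolated non-klt point, every indecomposable summand of $F^e_*R$ occurs at most as often as its rank, as in the regular representation of a finite group. Thus, at an isolated singularity, either some multiplicity has order $p^{ed}$ or each module of positive rank has bounded multiplicity. This answers the last question of \cite{MS} for torsion-free modules in this setting; see Corollary~\ref{cor:radius}.
\end{enumerate}

Theorem~\ref{thm:A} also has a form which does not mention characteristic zero.

\begin{theoremx}\label{thm:C}
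For all $n$ and $\delta$ there is $p_0(n,\delta)$ with the following property. Let $p>p_0(n,\delta)$, and let $R$ be the completion at a closed point of a normal Gorenstein subvariety of $\mathbb A^n_{\overline{\mathbb F}_p}$ whose ideal is generated in degrees at most $\delta$. If $R$ has an F-contributor, for example if $R$ has FFRT, then $R$ is strongly F-regular.
\end{theoremx}

The dependence on $\delta$ is unavoidable (Example~\ref{ex:small}). Also, FFRT cannot be added to the list of equivalent conditions, since strongly F-regular rings need not have it \cite{TT}.

Our proof starts from the fact that an endomorphism of $F^e_*R$ is a differential operator. The idea of excluding operators on a cone by looking at their symbols and at the slopes of the tangent bundle is due to Mallory \cite{Mal}, and orbifolds were brought into the subject by Hara and Ohkawa \cite{HO}. In place of a grading, we use a dlt or log canonical modification of $X$. We show that, modulo $p$, all tensor powers of its logarithmic tangent bundle have nonpositive slopes along the exceptional divisors. It follows that no operator has a pole there. Then $m$ copies of $N$ in $F^e_*R$ produce $m$ operators with independent leading terms, and these are sections of a sheaf with nonpositive slopes whose rank is at most that of $N$. Such a sheaf has few sections.

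\subsection*{Organization of the material}
Section~\ref{sec:prelim} collects facts on slopes and on logarithmic differential operators. Section~\ref{sec:models} takes place in a fixed, arbitrary characteristic: it introduces semipositive models and bounds multiplicities when such a model exists. Section~\ref{sec:construction} constructs these models by reduction from characteristic zero. Section~\ref{sec:main} proves the main theorems and gives extensions and examples. Section~\ref{sec:questions} lists the questions left open.

\section{Slopes and logarithmic differential operators}\label{sec:prelim}

Throughout the article $q=p^e$ and modules are finitely generated. An open subset is \emph{big} if its complement has codimension at least two.

\subsection{Slopes}
A \emph{polarized variety} consists of a normal projective variety $W$ of dimension $n\ge1$ over an algebraically closed field, a very ample divisor $H$, and a big smooth open subset $W^\circ$. For a torsion-free sheaf $\cF$ on $W^\circ$ we put $\deg\cF=c_1(\cF)\cdot H^{n-1}$. The slope of $\cF$ is $\deg\cF/\rank\cF$, and $\mu_{\max}(\cF)$ is the largest slope of a nonzero subsheaf. It does not change under extension of the ground field. In characteristic $p$, a sheaf is \emph{strongly semistable} if all its Frobenius pullbacks are semistable.

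\begin{lemma}\label{lem:sections}
Let $\cF$ be a vector bundle on $W^\circ$ with $\mu_{\max}(\cF)\le\mu$, where $\mu\ge0$ is an integer. Let $\Gamma\subseteq H^0(W^\circ,\cF)$ be a subspace whose span in the generic fiber of $\cF$ has dimension at most $w$. Then
\[
\dim\Gamma\le w\binom{w\mu+n}{n}.
\]
\end{lemma}

\begin{proof}
We may assume that the span has dimension exactly $w\ge1$. Let $\cG\subseteq\cF$ be the saturated subsheaf with this generic fiber. The line bundle $\det\cG$ has degree at most $w\mu$. Choose $\sigma_1,\dots,\sigma_w\in\Gamma$ which form a basis at the generic point. By Cramer's rule, the map
\[
\sigma\mapsto(\sigma_1\wedge\dots\wedge\sigma_{j-1}\wedge\sigma\wedge\sigma_{j+1}\wedge\dots\wedge\sigma_w)_{1\le j\le w}
\]
embeds $\Gamma$ in $H^0(W^\circ,\det\cG)^{\oplus w}$. Since $H$ is very ample, the multiplicity of an effective divisor at a closed point of $W^\circ$ is at most its degree. A section of $\det\cG$ is therefore determined by its jet of order $w\mu$ at one such point. These jets form a space of dimension $\binom{w\mu+n}{n}$.
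\end{proof}

The next lemma is a form of an argument of Mehta and Ramanathan \cite{MR}.

\begin{lemma}\label{lem:strong}
Suppose that $W$ has characteristic $p$ and admits a projective resolution of singularities. Let $\cS\subseteq T_{W^\circ}$ be a semistable locally free subsheaf of rank $n$ and degree zero. Then every tensor power of $\cS$ is semistable of degree zero.
\end{lemma}

\begin{proof}
We use two results from \cite[Theorems 2.7 and 6.1]{Lan}. First, some Frobenius pullback of any torsion-free sheaf has strongly semistable Harder--Narasimhan factors. Second, tensor products of strongly semistable sheaves are strongly semistable modulo torsion. They apply on the resolution with the pullback of $H$, and hence on $W^\circ$.

Let $j\ge0$ be minimal such that $\cF=F^{j*}\cS$ has strongly semistable Harder--Narasimhan factors. Suppose that $j>0$. Then $\cF$ carries the canonical connection of a Frobenius pullback. If $\cG$ is a proper nonzero term of the Harder--Narasimhan filtration, its second fundamental form is a map
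\[
T_{W^\circ}\longrightarrow\mathcal Hom(\cG,\cF/\cG).
\]
The target is torsion-free with $\mu_{\max}<0$. So the map vanishes on $\cS$, and therefore vanishes. By Cartier descent, the filtration descends to $F^{(j-1)*}\cS$. The descended factors are strongly semistable with decreasing slopes, which contradicts minimality. Thus $j=0$, the sheaf $\cS$ is strongly semistable, and so are its tensor powers.
\end{proof}

\subsection{Logarithmic differential operators}\label{ss:log}
Let $\cY$ be a smooth integral Deligne--Mumford stack of dimension $d$ over an algebraically closed field of characteristic $p$. Assume that its stabilizers are trivial in codimension one, and let $K$ be its function field. Let $\cE$ be a normal crossing divisor and put $\cT=T_\cY(-\log\cE)$.

Let $\cD^{(e)}$ be the \'etale sheaf of $\cO^q$-linear endomorphisms of $\cO_\cY$ which locally preserve the ideal of every effective divisor supported on $\cE$. We regard it as an $\cO_\cY$-module by multiplication on the left. Its generic fiber is $\End_{K^q}(K)$.

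Let $v$ be the valuation of a component of $\cE$. For $P\in\End_{K^q}(K)$ put
\[
\ord_v(P)=\inf_{0\ne g\in K}\bigl(v(Pg)-v(g)\bigr).
\]
For a matrix of operators, let $\ord_v$ be the minimum over the entries. For $g\in K$ we have
\begin{equation}\label{eq:ord}
\ord_v(PQ)\ge\ord_v(P)+\ord_v(Q),\qquad \ord_v(gP)=v(g)+\ord_v(P).
\end{equation}

\begin{lemma}\label{lem:log}
The sheaf $\cD^{(e)}$ is locally free. It has a finite filtration by subbundles whose graded pieces are subbundles of tensor powers of $\cT$. Moreover, $\ord_v(P)$ is the order of vanishing of $P$, as a rational section of $\cD^{(e)}$, along the component defining $v$.
\end{lemma}

\begin{proof}
Choose \'etale coordinates $x_1,\dots,x_d$ with $\cE=\{x_1\cdots x_l=0\}$. Let $\partial^{[\ba]}$ be the divided power operators, so that $\partial^{[\ba]}x^\bb=\binom{\bb}{\ba}x^{\bb-\ba}$. The operators
\[
\theta_\ba=x_1^{a_1}\cdots x_l^{a_l}\,\partial^{[\ba]},\qquad 0\le a_1,\dots,a_d<q,
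\]
form a basis of the generic fiber. By the Leibniz rule they lie in $\cD^{(e)}$.

Conversely, let $P=\sum g_\ba\theta_\ba$ lie in $\cD^{(e)}$. The function $P(x^\ba)/(x_1^{a_1}\cdots x_l^{a_l})$ is regular. It equals $g_\ba$ plus a combination, with regular coefficients, of the $g_{\ba'}$ with $\ba'<\ba$ in the componentwise order. By induction all $g_\ba$ are regular. So the $\theta_\ba$ form a local basis.

Filter $\cD^{(e)}$ by the order of operators. The symbols of the $\theta_\ba$ of order $a$ are part of the basis dual to the monomials of degree $a$ in $dx_1/x_1,\dots,dx_l/x_l,dx_{l+1},\dots,dx_d$. Hence the $a$-th graded piece is a subbundle of $(\operatorname{Sym}^a\cT^\vee)^\vee$, which is a subbundle of $\cT^{\otimes a}$.

Finally, by definition, $P$ is regular at the generic point of the given component exactly when $\ord_v(P)\ge0$. Multiplying $P$ by powers of a uniformizer gives the last claim.
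\end{proof}

The computation uses only that the $x_j$ form a $p$-basis. It therefore remains valid after a base change which is flat, has geometrically regular fibers, and whose relative Frobenius is an isomorphism. The sheaf $\cD^{(e)}$ commutes with such a base change.

\section{Semipositive models and multiplicities}\label{sec:models}

In this section $X=\Spec S$ is a normal affine variety of dimension $d$ over an algebraically closed field $k$ of characteristic $p$. There is no restriction on $p$.

\subsection{Semipositive models}
Let $f\colon Y\to X$ be a projective birational morphism with $Y$ normal. Let $E_1,\dots,E_t$ be all the exceptional prime divisors, and put $Z_i=f(E_i)$.

\begin{definition}\label{def:model}
A \emph{semipositive model} on $f$ consists of the following data.
\begin{itemize}
\item A smooth Deligne--Mumford stack $\cY$, with trivial stabilizers in codimension one, whose coarse space is a big open subset of $Y$. We require that the preimage $\cE=\sum\cE_i$ of $\sum E_i$ has normal crossings.
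\item For each $i$, a polarized variety $W_i$ over $\overline{k(Z_i)}$ and an $X$-morphism $\nu_i\colon W_i^\circ\to\cE_i$. We require that the geometric generic fiber of $E_i\to Z_i$ is generically reduced, and that $\nu_i$ is dominant and generically finite onto one of its components.
\end{itemize}
With $\cT=T_\cY(-\log\cE)$, these data must satisfy two conditions.
\begin{enumerate}
\item[(S1)] $\mu_{\max}(\nu_i^*\cT^{\otimes a})\le0$ for all $i$ and all $a\ge0$.
\item[(S2)] For every nonzero effective divisor $\Theta=\sum m_i\cE_i$, there is an $i$ with $m_i>0$ and $\deg\nu_i^*\cO(\Theta)<0$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:log}, condition (S1) implies
\begin{equation}\label{eq:slope}
\mu_{\max}(\nu_i^*\cD^{(e)})\le0\qquad\text{for all $i$ and $e$.}
\end{equation}

\begin{proposition}[Absence of poles]\label{prop:poles}
On a semipositive model, every element of $\End_{S^q}(S)$ extends to a global section of $\cD^{(e)}$.
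\end{proposition}

\begin{proof}
Let $P\in\End_{S^q}(S)$ and view it as a rational section of $\cD^{(e)}$. At a point of codimension one outside $\cE$, the local ring of $\cY$ is a localization of $S$, so $P$ is regular there. The polar divisor of $P$ thus has the form $\Theta=\sum m_i\cE_i$, and $P$ is a global section of $\cD^{(e)}(\Theta)$.

Suppose that $\Theta\ne0$, and choose $i$ as in (S2). Since $m_i>0$, this section does not vanish at the generic point of $\cE_i$. Its pullback is a nonzero map $\nu_i^*\cO(-\Theta)\to\nu_i^*\cD^{(e)}$ from a line bundle of positive degree. This contradicts \eqref{eq:slope}.
\end{proof}

\subsection{Change of rings}
To treat modules over complete local rings, we work with the following class of rings.

\begin{definition}
Let $Z\subset X$ be a subvariety with generic point $\eta$. A noetherian local ring $A$ over $X$ is \emph{admissible at $Z$} if $\Spec A\to X$ is flat with geometrically regular fibers, its relative Frobenius is an isomorphism, and the preimage of $\eta$ consists of the closed point.
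\end{definition}

Such a ring is an F-finite normal domain. Its maximal ideal is generated by the ideal of $Z$, and its residue field $\kappa$ satisfies $[\kappa:\kappa^q]=q^{\dim Z}$. Its strict henselization is again admissible. The main example is the localization of $\widehat\cO_{X,x}$, for a closed point $x\in Z$, at a minimal prime of the ideal of $Z$. We define $\mult eMN$ over any ring as in the introduction; no uniqueness of decompositions is needed.

\begin{lemma}\label{lem:transfer}
Let $A\subseteq A'$ be F-finite normal domains. Suppose that at every height one prime of $A'$, the induced map of local rings is flat and its relative Frobenius is an isomorphism. Put $M'=(A'\otimes_AM)^{**}$, and similarly for $N$. If $\rank N>0$, then $\rank N'=\rank N$ and
\[
\mult eMN\le\mult e{M'}{N'}.
\]
\end{lemma}

\begin{proof}
The natural map $A'\otimes_AF^e_*M\to F^e_*(A'\otimes_AM)$ is an isomorphism in codimension one, and $F^e_*$ commutes with reflexive hulls. So $(F^e_*M)'\cong F^e_*(M')$. Apply the additive functor $(-)'$ to a decomposition of $F^e_*M$.
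\end{proof}

\subsection{Counting summands}

\begin{theorem}\label{thm:count}
Suppose that $X$ has a semipositive model. Let $A$ be admissible at $Z=Z_1$, and put $s=\dim Z$. For every $A$-module $M$ there is a constant $C_M$ such that, for all $e$ and all $A$-modules $N$ of positive rank,
\[
\mult eAN\le\rank(N)\,q^s,\qquad \mult eMN\le C_M\rank(N)^{d-s}q^s.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transfer}, we may assume that $A$ is strictly henselian and that $M$ and $N$ are reflexive. We may also assume $M\ne0$. Let $K$ be the fraction field of $A$ and $\kappa$ its residue field.

\smallskip\noindent\emph{Step 1: the valuation.}
Let $\cY_A=\cY\times_X\Spec A$. Extend the ground field of $W_1$ along a $k(Z)$-embedding $\overline{k(Z)}\to\overline\kappa$. This gives a polarized variety $W$ of dimension $n=d-s-1$ and a morphism $\nu\colon W^\circ\to\cY_A$. Its image is dense in a component $\cE'$ of the pullback of $\cE_1$.

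Let $v$ be the valuation of $K$ defined by $\cE'$. It is positive on the maximal ideal of $A$. Since $\kappa$ is separably closed and the geometric generic fiber of $E_1\to Z$ is generically reduced, $\kappa(v)\otimes_\kappa\overline\kappa$ is a field. It embeds in the function field of $W$.

Put $D=\End_{A^q}(A)$. By admissibility, $D=\End_{S^q}(S)\otimes_{S^q}A^q$. Proposition~\ref{prop:poles} shows that every element of $D$ is a global section of $\cD^{(e)}$ on $\cY_A$. In particular $\ord_v\ge0$ on $D$.

\smallskip\noindent\emph{Step 2: matrix units.}
Let $r=\rank M$. Choose $0\ne c\in A$ and embeddings $A^r\subseteq M\subseteq c^{-1}A^r$, and put $b=v(c)$. These choices do not depend on $e$ or $N$. We identify $\End_A(F^e_*M)$ with the subring $\End_{A^q}(M)$ of $\End_{K^q}(K^r)$. If $P$ belongs to this subring, then $cP$ preserves $A^r$. So $cP\in\operatorname{Mat}_r(D)$, and
\begin{equation}\label{eq:lower}
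\ord_v(P)\ge-b.
\end{equation}

Suppose that $N^{\oplus m}$ is a direct summand of $F^e_*M$, with $m\ge1$. This gives matrix units $\epsilon_{ij}\in\End_{A^q}(M)$ for $1\le i,j\le m$. The image of the idempotent $\pi=\epsilon_{11}$ is a copy of $N$. Since $\pi=\pi^2\ne0$, \eqref{eq:ord} gives $\ord_v(\pi)\le0$.

Let $P=\sum_iu_i^q\epsilon_{i1}$, where $u_i\in A$ and some $u_j$ is a unit. Then $\epsilon_{1j}P=u_j^q\pi$. By \eqref{eq:ord} and \eqref{eq:lower} we get $\ord_v(P)\le b$, that is,
\begin{equation}\label{eq:upper}
\ord_v(cP)\le2b.
\end{equation}

\smallskip\noindent\emph{Step 3: a module of finite length.}
The left ideal
\[
L=\End_{K^q}(K^r)\,\pi\cong\Hom_{K^q}(\pi K^r,K^r)
\]
is a left $K$-vector space of dimension $w=r\rank N$. For $\lambda\ge0$, consider the left $A$-module
\[
L_\lambda=\{P\in L\cap\operatorname{Mat}_r(D):\ord_v(P)\ge\lambda\}.
\]
Each $L_\lambda/L_{\lambda+1}$ is a $\kappa$-vector space. The elements $c\epsilon_{i1}$ lie in $L_0$ and define an $A^q$-linear map $(A^q)^m\to L_0/L_{2b+1}$. By \eqref{eq:upper}, no vector in its kernel has a unit entry. So its image has length at least $m$ over $A^q$. Since $[\kappa:\kappa^q]=q^s$, we obtain
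\begin{equation}\label{eq:length}
m\le q^s\sum_{\lambda=0}^{2b}\dim_\kappa L_\lambda/L_{\lambda+1}.
\end{equation}

\smallskip\noindent\emph{Step 4: leading terms.}
By Step 1 and Lemma~\ref{lem:log}, an element of $L_\lambda$ is a section of $(\cD^{(e)})^{\oplus r^2}(-\lambda\cE')$. It vanishes at the generic point of $\cE'$ exactly when it lies in $L_{\lambda+1}$. Since $\kappa(v)\otimes_\kappa\overline\kappa$ embeds in the function field of $W$, pullback by $\nu$ gives an injection
\[
(L_\lambda/L_{\lambda+1})\otimes_\kappa\overline\kappa\hookrightarrow H^0(W^\circ,\cF_\lambda),\qquad \cF_\lambda=\nu^*\bigl((\cD^{(e)})^{\oplus r^2}(-\lambda\cE')\bigr).
\]
The elements of $L$ with $\ord_v\ge\lambda$ form a free module of rank $w$ over the valuation ring of $v$. Hence the image of this injection spans a subspace of dimension at most $w$ in the generic fiber of $\cF_\lambda$.

Put $\mu=\max\{0,-2b\deg\nu^*\cO(\cE')\}$. By \eqref{eq:slope}, we have $\mu_{\max}(\cF_\lambda)\le\mu$ for $0\le\lambda\le2b$. Lemma~\ref{lem:sections} and \eqref{eq:length} now give
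\[
m\le q^s(2b+1)\,w\binom{w\mu+n}{n}\le(2b+1)\,r\,(r\mu+1)^n\rank(N)^{n+1}q^s.
\]
This is the second assertion. If $M=A$, we can take $r=c=1$. Then $b=\mu=0$, and the middle term is $q^s\rank N$.
\end{proof}

\section{Construction of semipositive models}\label{sec:construction}

We now work over an algebraically closed field $k_0$ of characteristic zero, with the terminology of \cite{KM}. Finitely many varieties, stacks, sheaves and morphisms over $k_0$ can be spread out over a finitely generated subring $\Lambda\subset k_0$. A \emph{reduction} is a base change along a homomorphism $\Lambda\to\overline{\mathbb F}_p$. A statement holds for a \emph{general} reduction if it holds whenever the kernel lies in a suitable dense open subset of $\Spec\Lambda$. By Chevalley's theorem, this notion is unaffected by enlarging $\Lambda$.

\subsection{Orbifold tangent sheaves}
Let $(V,\Delta)$ be a projective log canonical pair. Let $\gamma\colon W\to V$ be a finite Galois cover, with $W$ normal and $\gamma^*\Delta$ integral. The \emph{orbifold cotangent sheaf} is the reflexive sheaf on $W$ described in codimension one as follows. Over a general point of a divisor $\{z_1=0\}$ with coefficient $\beta$ in $\Delta$, it is generated by the pullbacks of $z_1^{-\beta}dz_1,dz_2,\dots,dz_n$. Its dual is the \emph{orbifold tangent sheaf}, and has first Chern class $-\gamma^*(K_V+\Delta)$.

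\begin{theorem}[Guenancia--Taji \cite{GT}, Campana--P\u aun \cite{CP}]\label{thm:semistable}
Let $(V,\Delta)$ be as above.
\begin{enumerate}
\item If $K_V+\Delta$ is ample, then the orbifold tangent sheaf is semistable with respect to $\gamma^*(K_V+\Delta)$.
\item If $\Delta$ is reduced and $K_V+\Delta\equiv0$, then $T_V(-\log\Delta)$ is semistable with respect to every ample divisor.
\end{enumerate}
\end{theorem}

In (1), it is equivalent to test only Galois-invariant subsheaves, because the maximal destabilizing subsheaf is unique. For (2), take a log resolution and include all exceptional divisors in the boundary. The log canonical divisor is then pseudo-effective, so by \cite{CP} every quotient of the logarithmic cotangent sheaf has nonnegative degree on movable curves. Both statements pass from $\mathbb C$ to any algebraically closed field of characteristic zero by the Lefschetz principle.

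\subsection{Reduction modulo $p$}

\begin{proposition}\label{prop:models}
Let $f\colon Y\to X$ be a projective birational morphism of normal varieties over $k_0$, with $X$ affine. Let $E=\sum E_i$ be the reduced exceptional divisor. Assume one of the following:
\begin{enumerate}
\item[(I)] $(Y,E)$ is log canonical and $K_Y+E$ is $f$-ample;
\item[(II)] $(Y,E)$ is dlt and $K_Y+E$ is the pullback of a Cartier divisor on $X$.
\end{enumerate}
Then a general reduction of $f$ carries a semipositive model.
\end{proposition}

\begin{proof}
Let $H=K_Y+E$ in case (I), and let $H$ be any $f$-ample divisor in case (II). Put $Z_i=f(E_i)$. The first three steps take place in characteristic zero.

\smallskip\noindent\emph{Step 1: the stack.}
Let $y\in E$ be a point of codimension two in $Y$. The strict henselization of $(Y,E)$ at $y$ is a log canonical surface germ with nonzero reduced boundary. Such a germ is a quotient singularity \cite[\S3.3]{Kol}. On its regular cover, which is \'etale in codimension one, the boundary is a reduced log canonical curve and so has normal crossings.

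This description spreads out to an \'etale neighborhood of $y$. Hence there is a big open subset $Y^\circ\subseteq Y$, meeting each $E_i$ in a big open subset, on which $(Y,E)$ is \'etale locally the quotient of a normal crossing pair by a finite group acting freely in codimension one. Let $\cY$ be the canonical smooth stack with coarse space $Y^\circ$ \cite[Proposition 2.8]{Vis}. The preimage $\cE$ of $E$ has normal crossings.

In case (II), the germ at $y$ is either a normal crossing pair or a cyclic quotient of $(\mathbb A^2,\{z=0\})$ whose order is the Cartier index of $K_Y+E$. That index is one. So in this case we may take $\cY=Y^\circ$ to be a smooth variety.

\smallskip\noindent\emph{Step 2: the varieties $W_i$.}
Fix $i$. The normalization $\widetilde\cE_i$ of $\cE_i$ is smooth, and the preimage $\cB$ of the singular locus of $\cE$ is a normal crossing divisor on it. Let $\cV$ be a component of the geometric generic fiber of $\widetilde\cE_i\to Z_i$. Let $V$ be the corresponding component for the normalization of $E_i$. It is normal and projective, and $\dim V\ge1$ because $E_i$ is exceptional.

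By adjunction \cite[Chapter 4]{Kol}, we have $(K_Y+E)|_V=K_V+\Delta$ with $(V,\Delta)$ log canonical. This divisor pulls back to $K_\cV+\cB$. Over a big open subset of $V$, the stack $\cV$ is a root stack, say of order $\ell_\Gamma$ along a prime divisor $\Gamma$. The coefficient of $\Gamma$ in $\Delta$ is therefore $1$ if $\Gamma$ underlies a component of $\cB$, and $1-1/\ell_\Gamma$ otherwise.

Choose a normal finite Galois cover $W_i\to V$ whose ramification index over each $\Gamma$ is divisible by $\ell_\Gamma$. In case (II), take $W_i=V$. Polarize $W_i$ by a very ample multiple of the pullback of $H$. On a big smooth open subset, the cover lifts to a morphism $\nu_i\colon W_i^\circ\to\cV$. The bundle
\[
\cS_i=\nu_i^*T_\cV(-\log\cB)
\]
is the orbifold tangent sheaf of $(V,\Delta)$. By Theorem~\ref{thm:semistable} it is semistable. Its degree is negative in case (I) and zero in case (II).

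The residue along $\widetilde\cE_i$ gives an exact sequence
\[
0\to\Omega_{\widetilde\cE_i}(\log\cB)\to\Omega_\cY(\log\cE)|_{\widetilde\cE_i}\to\cO\to0.
\]
Generic smoothness of the strata of $(\widetilde\cE_i,\cB)$ over $Z_i$ gives another one,
\[
0\to\cO^{\oplus\dim Z_i}\to\Omega_{\widetilde\cE_i}(\log\cB)|_\cV\to\Omega_\cV(\log\cB)\to0.
\]
Hence $\nu_i^*\cT$ has a filtration whose graded pieces are $\cS_i$ and trivial bundles.

By the restriction theorem \cite{Fle}, there is a smooth complete intersection curve $C_i\subseteq W_i^\circ$ on which $\cS_i$ is semistable. If $W_i$ is a curve, take $C_i=W_i$. In case (I), the bundle $\cS_i^\vee|_{C_i}$ is semistable of positive degree, hence ample \cite{Hart}.

\smallskip\noindent\emph{Step 3: condition \textup{(S2)}.}
Let $\Theta=\sum m_iE_i$ be effective and nonzero. Let $s'$ be the largest $\dim Z_i$ with $m_i>0$. Cut $Y$ by the pullbacks of $s'$ general hyperplane sections of $X$, and by $d-s'-2$ general members of a very ample multiple of $H$. We obtain a normal surface $\Sigma$, generically finite over its image in $X$, with $\Sigma\cap E\subseteq Y^\circ$.

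The components of $\Theta$ with $\dim Z_i<s'$ miss $\Sigma$. Each of the others meets $\Sigma$ in complete intersection curves lying in general fibers of $E_i\to Z_i$. So $\Theta|_\Sigma$ is a nonzero effective $\QQ$-Cartier divisor contracted by $f$. Contracted curves on a normal surface have a negative definite intersection form, so $(\Theta|_\Sigma)^2<0$. Thus $\Theta\cdot(E_i\cap\Sigma)<0$ for some $i$ with $m_i>0$. The components of the geometric generic fiber of $E_i\to Z_i$ are Galois conjugate. This intersection number is therefore a positive multiple of $\deg\nu_i^*\cO(\Theta)$.

\smallskip\noindent\emph{Step 4: spreading out.}
Spread out $f$, $\cY$ and $\cE$ over $\Lambda$. The objects $W_i$, $\nu_i$, $C_i$, the filtration of $\nu_i^*\cT$, and a resolution of $W_i$ are defined over a finite extension of $k_0(Z_i)$. After enlarging $\Lambda$, they spread out over an integral scheme $T_i$ which is \'etale over the model of $Z_i$.

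Shrink $T_i$ so that its geometric fibers retain the properties required in Definition~\ref{def:model} before (S1), and the same degrees $\deg\nu_i^*\cO(\cE_j)$. Ampleness and semistability are open conditions in families of bundles on smooth curves. So we may also assume that, on every geometric fiber, $\cS_i^\vee|_{C_i}$ is ample in case (I), and $\cS_i|_{C_i}$ is semistable in case (II).

For a general reduction, $T_i$ has a point above the generic point of the reduction of $Z_i$. The geometric fibers at these points give the data of Definition~\ref{def:model}. Condition (S2) holds because it involves only the degrees just mentioned.

\smallskip\noindent\emph{Step 5: condition \textup{(S1)}.}
We are now in characteristic $p$. The bundle $\nu_i^*\cT^{\otimes a}$ is filtered by tensor powers of $\cS_i$, including the trivial one. It suffices to show that $\mu_{\max}(\cS_i^{\otimes a})\le0$ for $a\ge1$.

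By openness, the property arranged for $C_i$ holds for a general complete intersection curve of the same type. Such a curve avoids any given subset of codimension two, so it can be used to compute the degree of any given subsheaf.

In case (I), tensor powers of an ample bundle are ample, also in characteristic $p$ \cite{Bar}. So every nonzero subsheaf of $\cS_i^{\otimes a}$ has negative degree. In case (II), restriction to these curves shows that $\cS_i$ is semistable of degree zero. It is a subsheaf of full rank in $T_{W_i^\circ}$, so Lemma~\ref{lem:strong} applies.
\end{proof}

\section{F-contributors in large characteristic}\label{sec:main}

\subsection{Proofs of the main theorems}

\begin{theorem}\label{thm:admissible}
Let $X$ and $Z$ be as in Theorem~\ref{thm:B}. For a general reduction, the two bounds of Theorem~\ref{thm:count} hold over every local ring which is admissible at $Z_p$.
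\end{theorem}

\begin{proof}
We may replace $X$ by any affine neighborhood of the generic point of $Z$.

Suppose first that $Z$ is a component of the non-log-canonical locus. We may assume that it is the whole locus. By \cite{OX}, there is a unique projective birational morphism $f\colon Y\to X$ satisfying (I), the log canonical modification. By uniqueness it is an isomorphism over $X\setminus Z$. Some exceptional divisor dominates $Z$. Otherwise we would have $K_Y+E=f^*K_X$ over the generic point of $Z$, and $X$ would be log canonical there. Now apply Proposition~\ref{prop:models} and Theorem~\ref{thm:count}.

Suppose next that $Z$ is a log canonical center. We may assume that $X$ is log canonical and that a multiple of $K_X$ is trivial. Let $X'\to X$ be the index one cover \cite[\S5.2]{KM}. It is finite and \'etale in codimension one, $X'$ is log canonical, and $K_{X'}$ is Cartier. Moreover, $X'$ has a log canonical center $Z'$ mapping onto $Z$.

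Take a log resolution of $X'$ containing a divisor of discrepancy $-1$ with center $Z'$. From it one obtains a dlt modification $Y\to X'$ by contracting exactly the exceptional divisors of discrepancy greater than $-1$; see \cite[\S1.4]{Kol}. This morphism satisfies (II), and $Z'$ is the image of an exceptional divisor. By Proposition~\ref{prop:models} and Theorem~\ref{thm:count}, the bounds hold over rings admissible at $Z'_p$.

Let $A$ be admissible at $Z_p$. Localize $A\otimes_{\cO(X_p)}\cO(X'_p)$ at a maximal ideal above the generic point of $Z'_p$. The resulting ring $A'$ is admissible at $Z'_p$, and $A\subseteq A'$ satisfies the hypothesis of Lemma~\ref{lem:transfer}. Since $\dim Z'=\dim Z$, the bounds for $A'$ give those for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Localize $R$ at a minimal prime of the ideal of $Z_p$. This preserves ranks and does not decrease multiplicities. The localization is admissible at $Z_p$, so Theorem~\ref{thm:admissible} applies.
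\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A general reduction of the klt variety $X\setminus\Nklt(X)$ is strongly F-regular \cite{Hara,MeS}. This gives (4)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is trivial. If $R'$ is an extension as in (2), then the free rank of $F^e_*R'$ over $R'$ has order $q^d$ \cite{AL}. Taking $M=N=R'$ gives (1).

Each of the finitely many components $Z$ of $\Nklt(X)$ is a log canonical center or a component of the non-log-canonical locus, and $\dim Z\le d-2$. If $x\in Z_p$, Theorem~\ref{thm:B} gives $\mult eMN=O(q^{d-2})$ whenever $\rank N>0$. So (1)$\Rightarrow$(4).

Finally,
\begin{equation}\label{eq:rank}
q^d=\sum_N\mult eRN\rank(N),
\end{equation}
where $N$ runs over the distinct indecomposable summands of $F^e_*R$. If $R$ has FFRT, only finitely many $N$ occur as $e$ varies, so (1) holds. A Zariski dense set of reductions contains a general one, which gives the last assertion.
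\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The ideals in question are generated by at most $\binom{n+\delta}{n}$ polynomials of degree at most $\delta$. So the varieties are geometric fibers of a single family over an affine space $T$ over $\mathbb Z$. Suppose that counterexamples exist in infinitely many characteristics. They define a set of closed points of $T$. Its closure has an irreducible component $T'$ dominating $\Spec\mathbb Z$, and the counterexamples are dense in $T'$.

Having a geometrically integral, geometrically normal, Gorenstein fiber is a constructible condition. Hence the geometric generic fiber over $T'$ is a normal Gorenstein variety in characteristic zero. Theorem~\ref{thm:A}, applied to it, shows that a dense open subset of $T'$ contains no counterexample. This is a contradiction.
\end{proof}

\subsection{Further consequences}
Combining \eqref{eq:rank} with Theorem~\ref{thm:B} measures the failure of FFRT.

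\begin{corollary}
In the setting of Theorem~\ref{thm:B}, the distinct indecomposable summands $N$ of $F^e_*R$ satisfy
\[
\sum_N\rank(N)^2\ge p^{e(d-s)}.
\]
\end{corollary}

The F-decomposition matrix of a module $M$, introduced in \cite{MS}, is indexed by the indecomposable summands of the $F^e_*M$. Its convergence radius is the infimum, over all pairs $N,N'$ of such summands, of $1/\limsup_e\mult eN{N'}^{1/e}$. It is asked in \cite{MS} whether this radius is a power of $p$ whenever it is finite.

\begin{corollary}\label{cor:radius}
Let $X$ be $\QQ$-Gorenstein with isolated singularities. For a general reduction, the convergence radius of every nonzero torsion-free module over $\widehat\cO_{X_p,x}$ is $p^{-d}$, $1$ or $\infty$.
\end{corollary}

\begin{proof}
Comparing ranks shows that the radius is at least $p^{-d}$. If the ring is strongly F-regular, some $F^e_*M$ has a free summand, and equality holds by \cite{AL}. Otherwise Theorem~\ref{thm:B} applies with $s=0$. Each sequence $\mult eN{N'}$ is then a bounded sequence of nonnegative integers, so the upper limit of its $e$-th roots is $0$ or $1$.
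\end{proof}

The $\QQ$-Gorenstein hypothesis can be weakened.

\begin{corollary}\label{cor:fg}
Let $X$ be normal, and suppose that $\bigoplus_{m\ge0}\cO_X(-mK_X)$ is finitely generated. Then conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:A} are equivalent at every closed point of a general reduction.
\end{corollary}

\begin{proof}
Only (1)$\Rightarrow$(3) needs proof. The relative Proj of this algebra is a small birational morphism $g\colon X'\to X$, with $X'$ normal and $-K_{X'}$ a $g$-ample $\QQ$-Cartier divisor. Consider an affine open subset of $X$ disjoint from $g(\Nklt(X'))$. Over it, the pushforward of $\frac1m$ times a general member of $|-mK_{X'}|$, for $m$ large and divisible, is a klt boundary. General reductions of this open subset are therefore strongly F-regular \cite{Tak}.

Now let $x\in g(Z_p)$ for a component $Z$ of $\Nklt(X')$. By flatness of completion, the fiber of $X'_p\times_{X_p}\Spec R\to X'_p$ over the generic point of $Z_p$ is nonempty. The local ring $A$ at a generic point of this fiber is admissible at $Z_p$. Since $g$ is small, Lemma~\ref{lem:transfer} applies to $R\subseteq A$. By Theorem~\ref{thm:admissible}, $R$ has no F-contributor.
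\end{proof}

\subsection{Examples}

\begin{example}\label{ex:sharp}
Let $X$ be the product of $\mathbb A^s$ and the cone over a smooth plane cubic. Its singular locus is a log canonical center of dimension $s$. If the reduction of the cubic is ordinary, then the cone is F-split. At a singular point, $F^e_*R$ then has a free summand of rank $q^s$. So equality holds in Theorem~\ref{thm:B}(1).
\end{example}

\begin{example}\label{ex:small}
For $p\ge7$, the ring $R=\overline{\mathbb F}_p[[x,y,z]]/(x^2+y^3+z^p)$ is normal and Gorenstein. It is not strongly F-regular, since $\frac12+\frac13+\frac1p<1$. It lies between $\overline{\mathbb F}_p[[x,y]]$ and $\overline{\mathbb F}_p[[x^{1/p},y^{1/p}]]$, so it has an F-contributor. Hence $p_0(3,\delta)$ tends to infinity with $\delta$. The case $p=7$ also shows that some primes must be excluded in Theorem~\ref{thm:A}.
\end{example}

\begin{example}
Let $V$ be a smooth projective variety in characteristic zero with $K_V$ ample or trivial. Let $X$ be the spectrum of the section ring of any ample line bundle; it need not be $\QQ$-Gorenstein. The total space of the dual line bundle resolves $X$ and satisfies (I) or (II) of Proposition~\ref{prop:models}. At the vertex of a general reduction, we therefore have $\mult eRN\le\rank N$ for all $e$ and all $N$ of positive rank.
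\end{example}

\section{Questions}\label{sec:questions}

Our construction of semipositive models uses the minimal model program, and it does not reach all normal singularities.

\begin{question}
Does Corollary~\ref{cor:fg} hold without finite generation of the anticanonical algebra?
\end{question}

The proof of Theorem~\ref{thm:C} is not effective, while Example~\ref{ex:small} gives a lower bound which is linear in $\delta$.

\begin{question}
How fast does the optimal $p_0(n,\delta)$ grow?
\end{question}

In small characteristic, conditions (2) and (3) of Theorem~\ref{thm:A} differ. Our methods do not decide whether (1) and (2) differ in higher dimension.

\begin{question}
Does every complete local domain with an F-contributor have a strongly F-regular module-finite extension?
\end{question}

\begin{thebibliography}{SVdB97}

\bibitem[AE05]{AE} I.~M. Aberbach and F.~Enescu, \emph{The structure of F-pure rings}, Math. Z. 250 (2005), 791--806.

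\bibitem[AL03]{AL} I.~M. Aberbach and G.~J. Leuschke, \emph{The F-signature and strong F-regularity}, Math. Res. Lett. 10 (2003), 51--56.

\bibitem[Bar71]{Bar} C.~M. Barton, \emph{Tensor products of ample vector bundles in characteristic $p$}, Amer. J. Math. 93 (1971), 429--438.

\bibitem[CP19]{CP} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem[Fle84]{Fle} H.~Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984), 635--650.

\bibitem[GT22]{GT} H.~Guenancia and B.~Taji, \emph{Orbifold stability and Miyaoka--Yau inequality for minimal pairs}, Geom. Topol. 26 (2022), 1435--1482.

\bibitem[Har98]{Hara} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. 120 (1998), 981--996.

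\bibitem[HO20]{HO} N.~Hara and R.~Ohkawa, \emph{The FFRT property of two-dimensional normal graded rings and orbifold curves}, Adv. Math. 370 (2020); arXiv:1706.00255.

\bibitem[HW02]{HW} N.~Hara and K.-i. Watanabe, \emph{F-regular and F-pure rings vs. log terminal and log canonical singularities}, J. Algebraic Geom. 11 (2002), 363--392.

\bibit[Hts71]{Hart} R.~Hartshorne, \emph{Ample vector bundles on curves}, Nagoya Math. J. 43 (1971), 73--89.

\bibitem[Kol13]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem[Lan04]{Lan} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem[Mal22]{Mal} D.~Mallory, \emph{Finite F-representation type for homogeneous coordinate rings of non-Fano varieties}, arXiv:2207.08966.

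\bibitem[MR83]{MR} V.~B. Mehta and A.~Ramanathan, \emph{Homogeneous bundles in characteristic $p$}, in: Algebraic geometry---open problems, Lecture Notes in Math. 997, 1983, 315--320.

\bibitem[MeS97]{MeS} V.~B. Mehta and V.~Srinivas, \emph{A characterization of rational singularities}, Asian J. Math. 1 (1997), 249--271.

\bibitem[MS26]{MS} A.~Mukhopadhyay and I.~Smirnov, \emph{A dynamical approach to Frobenius splitting}, arXiv preprint, October 2026.

\bibitem[OX12]{OX} Y.~Odaka and C.~Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. 19 (2012), 325--334.

\bibitem[Sch10]{Sch} K.~Schwede, \emph{Centers of F-purity}, Math. Z. 265 (2010), 687--714.

\bibitem[Shi11]{Shi} T.~Shibuta, \emph{One-dimensional rings of finite F-representation type}, J. Algebra 332 (2011), 434--441.

\bibitem[SVdB97]{SVdB} K.~E. Smith and M.~Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. 75 (1997), 32--62.

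\bibitem[Tak04]{Tak} S.~Takagi, \emph{An interpretation of multiplier ideals via tight closure}, J. Algebraic Geom. 13 (2004), 393--415.

\bibitem[TT08]{TT} S.~Takagi and R.~Takahashi, \emph{D-modules over rings with finite F-representation type}, Math. Res. Lett. 15 (2008), 563--581.

\bibitem[Vis89]{Vis} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989), 613--670.

\bibitem[Yao05]{Yao} Y.~Yao, \emph{Modules with finite F-representation type}, J. London Math. Soc. 72 (2005), 53--72.

\end{thebibliography}

\end{document}
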